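\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\Gs}{G^{sc}}
\newcommand{\Ga}{G^{ad}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Ls}{\mathfrak{L}^{sc}}
\newcommand{\La}{\mathfrak{L}^{ad}}
\newcommand{\ad}{\operatorname{ad}}
\begin{document}
\title{Normal subgroups of parahorics lie between\\ two consecutive filtration subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a complete discretely valued field with perfect residue field, and let $G$ be any connected reductive $F$-group with absolutely simple adjoint group. We show that every noncentral normal subgroup of a parahoric subgroup of $G(F)$ lies, up to isogeny, between two consecutive Moy--Prasad subgroups $G_{x,r+}$ and $G_{x,r}$. The hypotheses are empty unless the residue characteristic is $2$ or $3$. We deduce that the description by a Levi subgroup, given by Court\`es for unramified quasi-split groups, extends to ramified and to non-quasi-split groups. Examples show that our bounds on the size of the residue field cannot be lowered.

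\medskip\noindent
{\em Keywords:} reductive groups over local fields, parahoric subgroups, normal subgroups, Moy--Prasad filtration. {\em MSC:} 20G25, 20E07.
\end{abstract}

\section{Introduction}

Throughout, $F$ is a field complete for a discrete valuation, with a uniformizer $\varpi$ of valuation $1$. Its residue field $K$ is perfect, of characteristic $p\geq 0$ and cardinality $q$, possibly infinite. We write $L$ for the maximal unramified extension of $F$, $k$ for its residue field, and $\Gamma=\operatorname{Gal}(L/F)$.

Let $G$ be a connected reductive $F$-group. It need not be quasi-split, nor split over $L$. Let $\pi:\Gs\to G$ and $\rho:G\to\Ga$ be the natural maps from the simply connected cover of the derived group and to the adjoint group. Until the last section, $\Ga$ is absolutely simple. Let $\Phi$ be the root system of $G$ relative to a maximal $L$-split torus. We use three conditions.

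\medskip
{\em (C1): if $p=2$, $\Phi$ is simply-laced of rank at least $2$; if $p=3$, $\Phi$ is not of type $G_2$ or $BC_n$.}

{\em (C2): $q\geq 5$, or $q=4$ and $\Phi$ is not of type $A_2$.}

{\em (C3): $q\geq 5$, and if $q\in\{5,9\}$, $\Phi$ is not of type $A_1$, $C_n$ ($n\geq2$) or $BC_n$.}
\medskip

Fix a facet $A$ of the building of $\Ga(F)$, with parahoric subgroups $P$, $P^{sc}$, $P^{ad}$. Fix a maximal $F$-split torus $S_0$ whose apartment $\mathcal A_0$ contains $A$, and let $Z$ be its centralizer. For $x\in\mathcal A_0$ and $r\geq0$ we have the filtration subgroups $\Gs_{x,r}\supset\Gs_{x,r+}$ and $\Ga_{x,r}\supset\Ga_{x,r+}$ of the groups of $F$-points \cite{pr,mp}. If $M\supset Z$ is a Levi subgroup, $U_{M,x,r}$ is the group generated by the intersections of $\Gs_{x,r}$ with the root subgroups of $(M,S_0)$. The same symbol denotes its images in $G(F)$ and $\Ga(F)$.

Two extreme cases of the problem of finding the normal subgroups of $P$ are classical. These are hyperspecial subgroups of split groups \cite{abe}, and the norm one group of a $p$-adic division algebra, whose noncentral normal subgroups Riehm \cite{r1} placed, modulo the center and with exceptions for $p=2$, between consecutive congruence subgroups. For general compact open subgroups, under restrictions on the characteristic, Larsen and Lubotzky \cite[\S2]{ll} use two congruence subgroups whose levels differ by a constant depending on the group. Baur and Mazorchuk \cite{bm} describe by antichains the analogous ideals for untwisted affine Lie algebras.

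The closest result is that of Court\`es \cite[Theorem 1.2]{c}. He assumes that $G$ is quasi-split and splits over $L$, and that $F$ is absolutely unramified if $p=2$. He then describes each open normal pro-nilpotent subgroup, up to a subgroup of a maximal torus, as $U_{G,y,s}$ or as a product $U_{G,y,s'}U_{M,y,s}$. Our first theorem shows that a single step of a single filtration locates the whole subgroup, toral part included, and this for all forms of $G$.

\begin{theo}\label{main}
Assume (C1) and (C2). Let $H$ be a normal subgroup of $P$ which is not central in $G$. There exist $x\in\overline A$ and $r\geq0$ such that
\[\pi(\Gs_{x,r+})\subset H\subset\rho^{-1}(\Ga_{x,r}).\]
One may take for $r$ the largest real number such that $\rho(H)\subset\Ga_{y,r}$ for some $y\in\overline A$. This number is positive if $H$ is pro-nilpotent.
\end{theo}

Here $H$ is not assumed open or closed. The second theorem is the extension of Court\`es's description. It adds that $y$ can be taken in the open facet, and $s,s'$ arbitrarily close to each other.

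\begin{theo}\label{levi}
Assume (C1) and (C3), and let $H,x,r$ be as in Theorem \ref{main}, with $r>0$. There exist a Levi subgroup $M\supset Z$, possibly equal to $G$, and a vector $w$ with the following property. For all small $\epsilon>0$ the point $y=x+\epsilon w$ lies in $A$, and for $s=(1-\epsilon)r$, $s'=(1+\epsilon)r$ we have
\[H=(H\cap Z(F))\,U_{M,y,s}\,\pi(\Gs_{y,s'}).\]
\end{theo}

When the isogeny is harmless, Theorem \ref{main} has a converse and gives an exact list.

\begin{coro}\label{list}
Assume (C1) and (C2), and that $G$ is simply connected with schematic center of order invertible in $K$. Let $P^+$ be the pro-unipotent radical of $P$. The nontrivial normal subgroups of $P$ contained in $P^+$ are exactly the inverse images of the $P$-stable subgroups of the abelian groups $G_{x,r}/G_{x,r+}$, for $x\in\overline A$ and $r>0$.
\end{coro}

We show by examples that Theorem \ref{main} can fail for each of $q=2,3,4$, and that (C3) is necessary for Theorem \ref{levi} when $G$ is split and simply connected. The latter examples contradict Proposition 1.1 and Theorem 1.2 of \cite{c} for $q=4$, and for $q=9$ in types $A_1$ and $C_n$. Apart from these cases, the only one allowed in \cite{c} and not treated here is type $A_1$ with $p=2$ and $F$ absolutely unramified. Some condition like (C1) is needed, as the Ree type examples of \cite{ll} show, but we do not claim that (C1) is optimal.

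The point $x$ is found as the solution of an extremal problem on $\overline A$. If the first inclusion of Theorem \ref{main} failed there, we could lower a positive affine root indefinitely while keeping it positive. Sections 2 and 3 collect the tools. Sections 4 and 5 contain the two results on root systems behind the two theorems, which are proved in Sections 6 and 7. Section 8 treats arbitrary reductive groups.

\section{Generalities}

We assume (C1) from now on. Corresponding tori of $\Gs$, $G$, $\Ga$ are denoted by the same letter, and a superscript $*$ stands for $sc$ or $ad$. For Bruhat--Tits theory we refer to \cite{bt,kp}.

\subsection{Affine roots}

Let $S\supset S_0$ be a maximal $L$-split torus defined over $F$. Since $G$ is quasi-split over $L$, the centralizer $T$ of $S$ is a maximal torus; let $\widetilde\Phi$ be its root system. If $G$ does not split over $L$, then $\Phi$ is not simply-laced, and is of type $G_2$ in the trialitarian case. So by (C1) the splitting field $E$ of $G_L$ is a tame cyclic extension of $L$, of degree $e\leq3$. A generator of its Galois group acts on $\widetilde\Phi$ by a diagram automorphism $\tau$, whose orbits are the fibers of the restriction $\widetilde\Phi\to\Phi$.

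Let $\mathcal A$ be the apartment of $S$ over $L$, so that $\mathcal A_0=\mathcal A^\Gamma$. We identify its vector space $V$ with its dual by a scalar product invariant under $\Gamma$ and the Weyl group. Restriction to $S_0$ then becomes averaging over $\Gamma$. Let $\Psi$ be the set of affine roots on $\mathcal A$. We write $\dot a$ for the gradient of an affine function $a$, and abbreviate $(\dot a,\dot b)$ and $(\dot a,v)$ to $(a,b)$ and $(a,v)$.

Each element of $\Psi$ is everywhere positive, everywhere zero or everywhere negative on $A$. The affine roots with a given gradient of maximal length form a coset of $\mathbb Z$. The set $\Psi$ is stable under the reflections $s_a(b)=b-\langle\dot b,\dot a^\vee\rangle a$, and for $a,b\in\Psi$:
\begin{equation}\label{obtuse}
(a,b)<0\ \text{ and }\ \dot a+\dot b\neq0\quad\Longrightarrow\quad a+b\in\{s_a(b),s_b(a)\}.
\end{equation}

\subsection{Loop algebras}

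Let $\mathfrak g^{sc}$, $\mathfrak g^{ad}$ be the Lie algebras over $k$ of the simply connected and adjoint groups of type $\widetilde\Phi$. Let $\tau$ act on them as a pinned automorphism, and on $z^{1/e}$ by a primitive $e$-th root of unity. Set
\[\LL^*=(\mathfrak g^*\otimes k[z^{\pm1/e}])^\tau=\bigoplus_{a\in\Psi}\LL^*_a\oplus\bigoplus_{n\in\frac1e\mathbb Z}\LL^*_n.\]
The indices, affine roots or constants, are called {\em weights}. For $a\in\Psi$ the space $\LL_a^*$ is a line. It is spanned by a vector $e_a$ which is a power of $z$ times a combination, with all coefficients nonzero, of the root vectors of the $\tau$-orbit above $\dot a$. The natural map $\iota:\Ls\to\La$ is bijective on these lines, and we identify them. The algebra $\La$ acts on $\Ls$ by derivations, compatibly with $\iota$; we write this action as a bracket.

Consider the integral invariant form for which short coroots have square length $2$. It pairs $\mathfrak g^{ad}$ with $\mathfrak g^{sc}$. In the bases made of root vectors, fundamental coweights and simple coroots, its matrix is monomial, and the nonzero entries are, up to sign, $1$ or the ratio of the square lengths of long and short roots. So it is perfect by (C1). Taking constant terms gives a pairing $\La\times\Ls\to k$ which puts $\La_a$ and $\Ls_{-a}$ in duality, vanishes on the other pairs of weight spaces, and satisfies $\langle[Y,X],W\rangle=\langle Y,[X,W]\rangle$.

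\begin{lemma}\label{br}
Let $a,b\in\Psi$.
\begin{enumerate}
\item If $a+b\in\Psi$, then $[e_a,e_b]\neq0$.
\item Let $X\neq0$ be an element of $\La$ of constant weight. The roots of $\widetilde\Phi$ vanishing on $X$ form a proper closed symmetric $\tau$-stable subset, and $[X,e_a]=0$ if and only if the orbit above $\dot a$ lies in it.
\item If $(a,b)<0$, then $[e_a,e_b]\neq0$ in $\La$.
\item If $p\neq2$ and $\dot a+\dot b=0$, then $[e_c,[e_a,e_b]]\neq0$ whenever $\dot c=\pm\dot a$.
\end{enumerate}
\end{lemma}

(1) If $\dot a$ and $\dot b$ are not proportional, $a$ and $b$ vanish at some $y\in\mathcal A$. The sum of the weight spaces whose weights vanish at $y$ is the Lie algebra of the reductive quotient at $y$. Its root system is a subsystem of $\Phi$, so its Chevalley structure constants are nonzero by (C1). Otherwise $\Phi$ is of type $BC_n$ and the bracket is computed in the loop algebra of an $\mathfrak{sl}_3$. By invariance of the pairing we may permute $a$, $b$, $-a-b$, and so assume $\dot a=-2\dot b$. Then we use $[E_{31},\lambda E_{12}+\lambda'E_{23}]=\lambda E_{32}-\lambda'E_{21}$.

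(2) Up to a power of $z$, $X$ is an eigenvector of $\tau$ in the Cartan subalgebra of $\mathfrak g^{ad}$, and the simple roots are a basis of the dual of this subalgebra.

(3), (4) By (1) and (\ref{obtuse}) we may assume $\dot a+\dot b=0$. Up to a power of $z$, $[e_a,e_b]$ is a combination with nonzero coefficients of the coroots of the orbit above $\dot a$. The Cartan matrix of this orbit is twice the identity, or is of type $A_2$; the latter happens only if $\Phi$ is of type $BC_n$. For $p\neq2$ it is thus invertible in $k$, so some root of the orbit is nonzero on $[e_a,e_b]$, and (2) applies. For $p=2$ we have $e=1$, and some root $\beta$ has $\langle\beta,\dot a^\vee\rangle=1$. $\Box$

\subsection{Filtrations}

For $x\in\mathcal A_0$, let $\LL^*_{x,s}$ be the sum of the $\LL^*_a$ with $a(x)=s$; we call $s$ the {\em degree} of its elements. With this grading, $\LL^*$ is the graded algebra of the Moy--Prasad filtration of $\operatorname{Lie}(G^*)(L)$. So $\Gamma$ acts semilinearly on it, permuting the weight spaces, and the fixed points $\LL^*_{x,s}(K)$ are a $K$-form of $\LL^*_{x,s}$. We use the following standard facts; see \cite{mp}, \cite[13.2.5, 13.5.1]{kp} and \cite[\S4]{ry}.

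\medskip
(F1) For $s>0$, $G^*_{x,s}/G^*_{x,s+}\simeq\LL^*_{x,s}(K)$. The group $G^*_{x,s}$ is the product of its intersections with $Z$ and with the root subgroups relative to $S_0$, and the isomorphism respects this decomposition.

(F2) For $(y,s')$ close to $(x,s)$ we have $G^*_{x,s+}\subset G^*_{y,s'+}\subset G^*_{y,s'}\subset G^*_{x,s}$. If $s>0$, the image of $G^*_{y,s'}$ (resp.\ $G^*_{y,s'+}$) in $\LL^*_{x,s}(K)$ consists of the $K$-points of the sum of the weight spaces with $a(y)\geq s'$ (resp.\ $a(y)>s'$).

(F3) For $s,s'>0$, the commutator $(n,g)\mapsto n(g)g^{-1}$ maps $\Ga_{x,s}\times\Gs_{x,s'}$ to $\Gs_{x,s+s'}$ and induces the bracket. (Over $E$ this is read off from Chevalley's relations, and it descends because $E/L$ is tame.)

(F4) The reductive quotient $\mathsf G_x^*$ acts algebraically on $\LL^*_{x,s}$, and $\mathsf G_x^{ad}$ acts on $\Ls_{x,s}$. These actions are induced by conjugation and their differentials are the brackets. The reductions $\mathsf S_0^*\subset\mathsf S^*$ of $S_0\subset S$ are a maximal split torus and a maximal torus of $\mathsf G^*_x$, and $\mathsf S^*$ acts on the weight $a$ through $\dot a$. If $x\in\overline A$, then $P^*$ is the inverse image in $G^*_{x,0}$ of $\mathsf P^*(K)$, where $\mathsf P^*\supset\mathsf S^*$ is the parabolic subgroup whose root subgroups $\mathsf U_c$ are indexed by
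\[R=\{c\in\Psi\mid c(x)=0,\ c\geq0\text{ on }A\}.\]

\medskip
Near $x$, the set $\overline A$ is defined in $\mathcal A_0$ by the inequalities $c\geq0$, $c\in R$. We drop the superscript $sc$ from $\mathsf P$, $\mathsf S$, $\mathsf S_0$. Note that $\Phi$ generates the character group of $\mathsf S^{ad}$.

\section{The action of the reductive quotient}

Fix $x\in\overline A$. This section contains everything that depends on the size of $K$.

\begin{lemma}\label{stab}
Assume $q\geq4$. A $k$-subspace $\mathfrak v$ of $\LL^*_{x,s}$ which is stable under $\mathsf P(K)$ is stable under $\mathsf U_c$, and hence under $\ad e_c$, for every $c\in R$.
\end{lemma}

If $K$ is infinite, $\mathsf P(K)$ is Zariski dense in $\mathsf P$, since $K$ is perfect. Let $K$ be finite. Each $\mathsf U_c$ lies in a Borel $K$-subgroup $\mathsf B$ with $\mathsf S\subset\mathsf B\subset\mathsf P$. We fix $\mathsf B$ and use descending induction on the height of $c$. Thus the connected $K$-group $\mathsf U'$ generated by the root subgroups of larger height stabilizes $\mathfrak v$.

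Let $d$ be the size of the $\Gamma$-orbit of $c$. Let $u_0$ be a parametrization of $\mathsf U_c$ over $\mathbb F_{q^d}$, and $u_1,\dots,u_{d-1}$ its successive Frobenius conjugates. For $\xi\in\mathbb F_{q^d}$, the element $g(\xi)=\prod_iu_i(\xi^{q^i})$ is rational modulo $\mathsf U'$. By Lang's theorem it lies in $\mathsf B(K)\mathsf U'$, so it stabilizes $\mathfrak v$.

The matrix coefficients of $u_i(\xi)$ have degree at most $4$ in $\xi$, and at most $2$ if $\Phi$ is simply-laced. In all cases the degree is less than $q$. Let $v\in\mathfrak v$, and let $f$ be a linear form vanishing on $\mathfrak v$. The polynomial $f(g(\xi)v)$ has degree less than $q^d$ and vanishes on $\mathbb F_{q^d}$, so it is zero. Its part of degree less than $q$ is $f(u_0(\xi)v)$. $\Box$

\medskip
The idea of separating roots by the residual torus, and of using that squares generate the field, comes from \cite[\S3]{c}. For additive subgroups one must also take field automorphisms into account, and this is the reason for (C3).

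\begin{lemma}\label{sep}
\begin{enumerate}
\item Assume (C2). If two distinct elements $\gamma,\delta$ of $\Phi\cup\{0\}$ agree on $\mathsf S(K)$, then $q=5$, $\Phi$ is of type $A_1$, $C_n$ or $BC_n$, and $\delta=-\gamma$ has maximal length.
\item Assume (C3). Let $\alpha$ be a root of $S_0$ and $\lambda\in K$. Some element of the augmentation ideal of $\mathbb Z[\mathsf S(K)]$ acts by $\lambda$ on the weights $a$ with $\dot a|_{S_0}=\alpha$, and by $0$ on all other weights.
\end{enumerate}
\end{lemma}

Suppose first that $K$ is finite. The characters trivial on $\mathsf S(K)$ are the $(q\sigma-1)\chi$, with $\chi\in X^*(S)$ and $\sigma$ an isometry given by the Frobenius element. Let $\ell$ be the maximal length of a root. A nonzero $\chi$ satisfies $\langle\chi,\beta^\vee\rangle\geq1$ for some root $\beta$ of length $\ell$. Hence
\begin{equation}\label{norm}
|(q\sigma-1)\chi|\geq(q-1)|\chi|\geq(q-1)\ell/2.
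\end{equation}
Equality requires $\chi=\beta/2$, which is possible only in types $A_1$, $C_n$, $BC_n$.

(1) For infinite $K$, use the density of $\mathsf S(K)$. For finite $q\geq5$, compare (\ref{norm}) with $|\gamma-\delta|\leq2\ell$. If $q=4$, $\Phi$ is simply-laced of rank at least $3$; normalize $\ell^2=2$. As $\mathsf S(K)$ has odd order, the case $\delta=-\gamma$ reduces to the case $\delta=0$, so we may assume $|\gamma-\delta|^2\leq6$. But nonzero elements of the weight lattice have $|\chi|^2\geq3/4$, and $9\cdot3/4>6$.

(2) Each $\gamma\in\Phi\cup\{0\}$ defines a ring homomorphism $\mathbb Z[\mathsf S(K)]\to k$; let $\mathfrak m_\gamma$ be its kernel. Since $\alpha(\alpha^\vee(\xi))=\xi^2$ and $K$ is perfect, $\alpha$ maps $\mathbb Z[\mathsf S_0(K)]$ onto $K$. So it suffices to treat $\lambda=1$. Moreover, if $\gamma|_{S_0}\neq0$, the image of $\gamma$ is a field containing $K$, and $\mathfrak m_\gamma$ is maximal. As $\mathfrak m_0$ is the augmentation ideal, the Chinese remainder theorem reduces us to showing that $\mathfrak m_\delta\not\subset\mathfrak m_\gamma$ when $\gamma|_{S_0}=\alpha$ and $\delta|_{S_0}=\beta\neq\alpha$.

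If $\beta=0$, use $\alpha^\vee(\xi)-1$ with $\xi^2\neq1$. Otherwise an inclusion would be an equality, so $\delta=\phi\circ\gamma$ on $\mathsf S(K)$ for a field isomorphism $\phi$.

If $K$ is finite, $\delta$ then agrees on $\mathsf S(K)$ with some $p^j\gamma$. After conjugating $\gamma$ by $\Gamma$ and perhaps exchanging $\gamma$ and $\delta$, we may assume $1\leq p^j\leq\sqrt q$. We have $\delta\neq p^j\gamma$, since $\alpha\neq\beta$ and $\Phi$ is reduced when $p=2$. So (\ref{norm}) gives $(q-1)/2\leq1+p^j$. For $q\geq5$ this forces $q\in\{5,9\}$ with equality, against (C3).

If $K$ is infinite, $\alpha$ and $\beta$ have the same kernel in $\mathsf S_0(K)$, so they are proportional. By symmetry let $\beta=n\alpha$ with $n\in\{-2,-1,2\}$. Then $\phi(\xi)=\pm\xi^n$ for $\xi\in K^\times$. Thus, for some fixed signs, $\pm(1+\xi)^n=1\pm\xi^n$ has infinitely many solutions, which forces $n=p=2$. So $\phi$ is an element $\sigma$ of $\Gamma$ followed by squaring. By density $\delta=2\sigma(\gamma)$, against (C1). $\Box$

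\section{Cycles}

Fix $x\in\overline A$. A {\em cycle of level $m$} is a set of operators, acting on $\Ls$ and $\La$, of one of the following kinds.
\begin{itemize}
\item A {\em real} cycle consists of the $\ad e_a$, where $a$ runs over a nonempty set of affine roots with $a(x)=m$ whose gradients satisfy a linear relation with all coefficients positive.
\item A {\em diagonal} cycle has a single element. It is either $\ad X$, with $X\in\La$ nonzero of constant weight $m$, or $t-1$, with $1\neq t\in\mathsf S^{ad}(k)$ and $m=0$.
\end{itemize}
Two cycles are {\em compatible} if, whenever $\ad e_a$ belongs to one of them, all operators of the other kill $e_a$ in $\La$.

The next result takes the place of \cite[Proposition 5.1]{c}, where families of roots with sum zero are compared. The way we use it is modelled on the proof that all periodic orbits of a monotone circle map have the same rotation number.

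\begin{propo}\label{cyc}
Let $\mathcal X$, $\mathcal Y$ be compatible cycles. There exist $c\in\Psi$, positive on $A$, and sequences $D_i\in\mathcal X$, $D_i'\in\mathcal Y$ such that $D_n'D_n\cdots D_1'D_1e_c\neq0$ in $\La$ for all $n$.
\end{propo}

We work in $\La$. Let $\mathcal X^\pm$ consist of the $\ad e_{\pm a}$ if $\mathcal X=\{\ad e_a\}$ is real, and let $\mathcal X^\pm=\mathcal X$ otherwise. Define $\mathcal Y^\pm$ likewise.

The operators of $\mathcal X^\pm$ commute with those of $\mathcal Y^\pm$. Indeed, suppose both cycles are real, with roots $a$ and $b$. Lemma \ref{br}(3) gives $(a,b)\geq0$ for all pairs, and the linear relations then give $(a,b)=0$. By Lemma \ref{br}(1), $a+b\notin\Psi$, and by reflection $\pm a\pm b\notin\Psi$. Next, a diagonal operator which kills $e_b$ also kills $e_{-b}$ and commutes with $\ad e_{\pm b}$. Finally, two diagonal operators commute.

Call a weight vector $W$ {\em active} if $DD'W\neq0$ for some $D\in\mathcal X^\pm$ and $D'\in\mathcal Y^\pm$. We first find an active $e_c$. To each cycle attach a proper closed symmetric subset of $\widetilde\Phi$. For a real cycle take the roots whose restriction is orthogonal to all its gradients. For a diagonal cycle take the roots above the gradients of the $e_a$ which it kills.

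The union of two such subsets $\Theta,\Theta'$ is not $\widetilde\Phi$. Indeed, the span of the complement of $\Theta$ is stable under all reflections, so it is the whole space. Hence there are $\beta\notin\Theta$ and $\beta'\notin\Theta'$ with $(\beta,\beta')<0$. If $\beta\in\Theta'$ and $\beta'\in\Theta$, then $\beta+\beta'$ is a root outside both subsets.

Choose $c\in\Psi$, positive on $A$, with $\dot c$ the restriction of a root outside both subsets. If both cycles are diagonal, $e_c$ is clearly active. Otherwise say $\mathcal X$ is real; one of its roots $a$ has $(a,c)<0$. Some $D'\in\mathcal Y$ has $D'e_c\neq0$, by Lemma \ref{br}(3) if $\mathcal Y$ is real. The weight $c'$ of $D'e_c$ satisfies $(a,c')=(a,c)<0$, so $[e_a,D'e_c]\neq0$.

By symmetry, it remains to prove that if $W$ is active, so is $DW$ for some $D\in\mathcal X$. Choose $D'\in\mathcal Y^\pm$ such that $W'=D'W$ is not killed by $\mathcal X^\pm$, and let $d$ be the weight of $W'$. By commutativity, we need $D\in\mathcal X$ such that $DW'$ is not killed by $\mathcal X^\pm$. If $\mathcal X=\{D\}$ is diagonal, $DW'\neq0$ implies $D^2W'\neq0$. Let $\mathcal X$ be real. We show that $[e_{-a},[e_a,W']]\neq0$ for one of its roots $a$. The linear relation leaves two cases.
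\begin{itemize}
\item $(d,a)<0$ for some $a$. If $\dot d\neq-\dot a$, use Lemma \ref{br}(1) twice. If $\dot d=-\dot a$ and $p\neq2$, use Lemma \ref{br}(4). For $p=2$ the equality $\dot d=-\dot a$ cannot hold. A diagonal $D'$ would kill all vectors of gradient $-\dot a$; and if $D'=\ad e_b$, then $W$ would have gradient $-\dot a-\dot b$, a sum of two orthogonal roots of a simply-laced system.
\item $(d,a)=0$ for all $a$. Choose $a$ and a sign $\eta$ with $[e_{\eta a},W']\neq0$. Then $[e_{-\eta a},[e_{\eta a},W']]\neq0$ by Lemma \ref{br}(3). This vector does not depend on $\eta$, because $[e_a,e_{-a}]$ is a multiple of the coroot of $\dot a$ and so kills $W'$. $\Box$
\end{itemize}

\section{Closed subsets of $\Psi$}

Call a subset $\Sigma$ of $\Psi$ {\em closed} if $s_d(d')\in\Sigma$ whenever $d,d'\in\Sigma$ and $(d,d')<0$. The data in the next proposition, a linear form and a sign on each piece of its kernel, are of the kind which classify biconvex sets of affine roots \cite{ito,bs}.

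\begin{propo}\label{closed}
Let $\Omega$ be a finite group of isometries of $\mathcal A$ fixing $x$ and preserving $\Psi$. Let $\Sigma$ be closed and $\Omega$-stable, with $\Sigma\cap-\Sigma=\emptyset$, and let $\Delta\subset\Sigma$ be finite and $\Omega$-stable. There exist mutually orthogonal $\Omega$-stable subspaces $V^+,V^-$ of $V$, and $\Omega$-fixed vectors $w_\pm\in V^\pm$ and $w_0\perp V^++V^-$, such that each $d\in\Delta$ satisfies one of the following:
\begin{itemize}
\item $(d,w_0)>0$;
\item $\dot d\in V^+$ and $(d,w_+)>-d(x)$;
\item $\dot d\in V^-$ and $(d,w_-)>d(x)$.
\end{itemize}
\end{propo}

Let $V_0$ be the largest subspace of the cone generated by the gradients of $\Sigma$. Let $\Sigma_0$ be the closed set of those $d\in\Sigma$ with $\dot d\in V_0$, and $\Phi_0$ the set of their gradients. There is $w_0\perp V_0$ with $(d,w_0)>0$ for all $d\in\Sigma-\Sigma_0$. By averaging we make it $\Omega$-fixed.

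We first show, by induction on the length of $\alpha\in\Phi_0$, that $-\alpha\in\Phi_0$. Write $-\alpha=\beta_1+\dots+\beta_n$, with $\beta_i\in\Phi_0$ and $n$ minimal. By (\ref{obtuse}), all $(\beta_i,\beta_j)$ are nonnegative. If $n>1$, the $\beta_i$ are shorter than $\alpha$. Then $\pm\beta_i\in\Phi_0$, so the reflections $s_{\beta_i}$ preserve $\Phi_0$. The orbit of $\alpha$ under the group they generate has sum zero. Hence $-\alpha$ is a sum of elements of $\Phi_0$ of the same length as $\alpha$. If two such elements make an obtuse angle, their sum is zero or is again such an element. So a shortest sum of this kind has no obtuse pair, and therefore has one term.

Let $\Sigma^+$ (resp.\ $\Sigma^-$) be the set of $d\in\Sigma_0$ such that $d+d'$ is a positive (resp.\ negative) constant for some $d'\in\Sigma$. We have just shown $\Sigma_0=\Sigma^+\cup\Sigma^-$. If $d+d'=n$ is constant, the formulas
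\[s_d(d'+jn)=d+(j+1)n,\qquad s_{d'}(d+jn)=d'+(j+1)n\]
give $\pm d+jn\in\Sigma$ for all $j\geq1$. So for $d\in\Sigma^+$ and $f\in\Sigma^-$ there is $\nu>0$ such that $\Sigma$ contains $\pm d+j\nu$ and $\pm f-j\nu$ for all $j\geq1$. Suppose $(d,f)\neq0$, and choose $f'=\pm f$ with $l=-\langle\dot f',\dot d^\vee\rangle>0$. Then $\Sigma$ contains both
\[s_{d+\nu}(f'-l\nu)=f'+ld\quad\text{and}\quad s_{-d+\nu}(-f'-l\nu)=-f'-ld,\]
which is excluded. So the spans $V^\pm$ of the gradients of $\Sigma^\pm$ are orthogonal, and $\Sigma^+\cap\Sigma^-=\emptyset$.

A nonempty sum of elements of $\Sigma^+$ which is constant is positive. This follows by induction on the number of terms. Two of them make an obtuse angle, and their sum is either a positive constant or, by (\ref{obtuse}), an element of $\Sigma^+$. Since all these functions are rational, $0$ is not in the convex hull of $(\Delta\cap\Sigma^+)\cup\{1\}$. So some linear form on the space of affine functions is positive on this set; up to a positive factor, it is evaluation at a point $x+w_+$. We project $w_+$ on $V^+$ and average over $\Omega$. In the same way we find a point $x-w_-$ at which $\Delta\cap\Sigma^-$ is negative. $\Box$

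\medskip
Now let $x\in\overline A$ and $r>0$.

\begin{propo}\label{thr}
Let $\Psi_r=\{a\in\Psi\mid a(x)=r\}$, and let $\mathcal I\subset\Psi_r$ be $\Gamma$-stable. Assume that for $a\in\mathcal I$ and $c\in R$,
\begin{equation}\label{up}
a+c\in\Psi\ \Rightarrow\ a+c\in\mathcal I,\qquad \dot a+\dot c=0\ \Rightarrow\ a+2c\in\mathcal I.
\end{equation}
There exist a Levi subgroup $M\supset Z$ and $w\in V^\Gamma$, with $x+\epsilon w\in A$ for small $\epsilon>0$, such that the following holds. An element $a$ of $\Psi_r$ with $\dot a|_{S_0}\neq0$ lies in $\mathcal I$ if and only if either $(a,w)\geq r$, or $\dot a|_{S_0}$ is a root of $M$ and $(a,w)\geq-r$.
\end{propo}

The statement concerns $\Psi$ only. So in this proof we use the loop algebra $\LL$ defined as in 2.2, but over $\mathbb C$. Let $\mathfrak p\subset\LL_{x,0}$ be the parabolic subalgebra with roots $R$. Its nilradical $\mathfrak u$ has roots $R^+=R-(-R)$.

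Let $\mathfrak s_1\subset\LL_{x,r}$ be spanned by the $e_a$, $a\in\mathcal I$, and the $[e_c,e_a]$ with $a\in\mathcal I$, $c\in R$, $\dot a+\dot c=0$. It is $\mathfrak p$-stable. To see this we must check that $[e_{c'},[e_c,e_a]]\in\mathfrak s_1$ for such $a,c$ and for $c'\in R$. For $c'=\pm c$ its weight is $a+2c$ or $a$. Otherwise it equals $[[e_{c'},e_c],e_a]+[e_c,[e_{c'},e_a]]$; none of $c+c'$, $a+c'$, $a+c+c'$ is constant, so the first half of (\ref{up}) applies.

Let $\mathfrak s_{-1}$ be the orthogonal of $\mathfrak s_1$ in $\LL_{x,-r}$. It is $\mathfrak p$-stable, and its nonconstant weights form the set $\mathcal J=-(\Psi_r-\mathcal I)$. The space $[\mathfrak s_1,\mathfrak s_{-1}]$ is orthogonal to $\mathfrak p$, so it lies in $\mathfrak s_0=\mathfrak u$. As in Kac's construction from a local Lie algebra \cite{kac}, set $\mathfrak s_{\pm(j+1)}=[\mathfrak s_{\pm1},\mathfrak s_{\pm j}]$ for $j\geq1$. The Jacobi identity gives, by induction on $|j|$, $[\mathfrak s_i,\mathfrak s_j]\subset\mathfrak s_{i+j}$ for $|i|\leq1$. So $\mathfrak s=\bigoplus\mathfrak s_j$ is a subalgebra.

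Since $\mathfrak s_j\subset\LL_{x,jr}$ and $r>0$, the weight $0$ does not occur in $\mathfrak s$. Hence no two of its nonconstant weights are opposite. They form a closed set, by the representation theory of $\mathfrak{sl}_2$. So the smallest closed set $\Sigma$ containing $\Delta=\mathcal I\cup\mathcal J\cup R^+$ is disjoint from $-\Sigma$.

Let $\Omega$ be generated by the image of $\Gamma$ and the $s_c$, $c\in R\cap-R$. It fixes $A$ pointwise. It preserves $\Delta$, because $\mathfrak s_1$ is a module for the Levi subalgebra of $\mathfrak p$. Apply Proposition \ref{closed}, and set $w=Cw_0+w_++w_-$ with $C$ large. Then $(c,w)>0$ on $R^+$ and $(c,w)=0$ on $R\cap-R$, so $x+\epsilon w\in A$. Moreover, for $a\in\Psi_r$:
\begin{itemize}
\item if $a\in\mathcal I$, then $(a,w)>r$, or $\dot a\in V^+$ and $(a,w)>-r$;
\item if $a\notin\mathcal I$, then $(a,w)<-r$, or $\dot a\in V^-$ and $(a,w)<r$.
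\end{itemize}
Let $M$ be the Levi subgroup whose roots are the roots of $S_0$ lying in $V^+$. Restriction to $S_0$ preserves $V^+$ and $V^-$, and the result follows. $\Box$

\section{Proof of Theorem \ref{main}}

Assume (C2). Let $N\neq1$ be any subgroup of $P^{ad}$ normalized by $P^{sc}$. Let $Q$ be the normal subgroup of $P^{sc}$ generated by the $n(g)g^{-1}$, with $n\in N$ and $g\in P^{sc}$. We will find $x\in\overline A$ and $r\geq0$ with
\begin{equation}\label{goal}
N\subset\Ga_{x,r},\qquad\Gs_{x,r+}\subset Q.
\end{equation}
For $N=\rho(H)$ we have $\pi(Q)\subset H$, so this gives the inclusions of the theorem. The first lemma is a known type of result; compare \cite{r2}.

\begin{lemma}
The group $Q$ is open in $\Gs(F)$.
\end{lemma}

As $P^{sc}$ is Zariski dense in $\Gs$, the Zariski closure of $N$ is normal, hence equal to $\Ga$. So the subspace $\sum_{n\in N}(n-1)\operatorname{Lie}(\Gs)$ is $\Ga$-stable, and $\Ga$ acts trivially on the quotient. Over an algebraic closure it is therefore an ideal containing all root vectors, and these generate $\operatorname{Lie}(\Gs)$. Thus, for suitable $n_i\in N$, the map $(g_i)\mapsto\prod n_i(g_i)g_i^{-1}$ is a submersion at the identity. We conclude by the implicit function theorem. $\Box$

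\medskip
For $y\in\overline A$, set
\[m(y)=\max\{s\geq0\mid N\subset\Ga_{y,s}\},\qquad\mu(y)=\min\{s\geq0\mid\Gs_{y,s+}\subset Q\}.\]
Both are finite. By (F2), $m$ is upper semicontinuous and $\mu$ is lower semicontinuous. Let $r$ be the maximum of $m$ on the compact set $\overline A$, and let $x$ minimize $\mu$ on the set where $m=r$. Write $\mu=\mu(x)$. If $\mu\leq r$, then (\ref{goal}) holds. We assume $\mu>r$ and derive a contradiction.

For $s>0$, consider the largest $K$-subspace of $\Ls_{x,s}(K)$ contained in the image of $Q\cap\Gs_{x,s}$, and let $\mathfrak h_s$ be its $k$-span. By (F3) and Lemma \ref{stab},
\begin{equation}\label{ideal}
[\Ls_{x,s'},\mathfrak h_s]\subset\mathfrak h_{s+s'}\quad(s'>0),\qquad[e_c,\mathfrak h_s]\subset\mathfrak h_s\quad(c\in R).
\end{equation}
Let $\mathfrak y\subset\La_{x,-\mu}$ be the orthogonal of $\mathfrak h_\mu$. It is nonzero, since $\Gs_{x,\mu}\not\subset Q$. Let $\mathcal J$ be its {\em support}, that is, the set of weights in which some element of $\mathfrak y$ has a nonzero component. Equivalently, $b\in\mathcal J$ when $b(x)=-\mu$ and $\Ls_{-b}\not\subset\mathfrak h_\mu$.

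If $r>0$, let $\mathfrak n\neq0$ be the $k$-span of the image of $N$ in $\La_{x,r}$, and $\mathcal I$ its support. For $X$ in this image, $[X,\Ls_{x,s}(K)]$ is a $K$-subspace. So (F3) and Lemma \ref{stab} give
\begin{equation}\label{nn}
[\mathfrak n,\Ls_{x,s}]\subset\mathfrak h_{r+s}\quad(s>0),\qquad[e_c,\mathfrak n]\subset\mathfrak n\quad(c\in R).
\end{equation}
The sets $\mathcal I$ and $\mathcal J$ are $\Gamma$-stable. By (F2), for $y\in\overline A$ near $x$,
\begin{equation}\label{local}
\mu(y)\leq-\min_{b\in\mathcal J}b(y),\qquad m(y)\geq\min_{a\in\mathcal I}a(y)\quad(\text{if }r>0).
\end{equation}

The next lemma uses Kempf's optimal direction \cite{kempf}.

\begin{lemma}\label{dom}
Let $\Delta$ be $\mathcal I$ or $\mathcal J$, and let $u$ be the point of smallest norm in the convex hull of its gradients. Then $(d,u)\geq(u,u)$ for all $d\in\Delta$, and $x+\epsilon u\in\overline A$ for small $\epsilon>0$.
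\end{lemma}

The inequality is the usual property of the nearest point, and $u$ is a convex combination of gradients for which it is an equality. By uniqueness, $u$ is $\Gamma$-fixed. Suppose $(c,u)<0$ for some $c\in R$. Then some $d\in\Delta$ has $(d,u)=(u,u)$ and $(d,c)<0$. Since $\mathfrak n$ and $\mathfrak y$ are stable under $\ad e_c$, Lemma \ref{br}(3) gives $d+c\in\Delta$. But $(d+c,u)<(u,u)$. $\Box$

\begin{lemma}\label{two}
There exist compatible cycles $\mathcal X$, $\mathcal Y$ of levels $r$, $-\mu$ such that
\begin{equation}\label{van}
\langle Y,[DW,W']\rangle=0
\end{equation}
for all $D\in\mathcal X$, $\ad Y\in\mathcal Y$, and all weight vectors $W,W'\in\Ls$ whose weights are respectively positive and nonnegative on $A$.
\end{lemma}

Let $v$ be the vector attached to $\mathcal J$ by Lemma \ref{dom}.

{\em The case $r>0$.} Let $X\in\mathfrak n$ and $Y\in\mathfrak y$. Since $\mu>r$, (\ref{nn}) gives $\langle[Y,X],W\rangle=\langle Y,[X,W]\rangle=0$ for all $W$. Hence
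\begin{equation}\label{v1}
[X,Y]=0.
\end{equation}
If the weights of $W,W'$ are nonzero functions, nonnegative on $A$, we also have
\begin{equation}\label{v2}
\langle Y,[[X,W],W']\rangle=0.
\end{equation}
Indeed, we may assume that the degrees of $W,W'$ add up to $\mu-r$. If $W$ has positive degree, the double bracket is in $\mathfrak h_\mu$ by (\ref{nn}) and (\ref{ideal}). Otherwise the weight of $W$ is in $R$, so $\iota[X,W]\in\mathfrak n$; as $W'$ has positive degree, (\ref{nn}) applies again.

We now pass to weight components. The spaces $\mathfrak n$ and $\mathfrak y$ are spanned by eigenvectors of $\mathsf S(K)$; let $X$, $Y$ be such eigenvectors. By Lemma \ref{sep}(1), each has only one weight component, except that for $q=5$ it may have two, with opposite gradients of maximal length.

Suppose $X=X_a+X_{a'}$ and $Y=Y_b+Y_{b'}$ both have two components, with $\dot a=-\dot a'=-\dot b=\dot b'$. Then $n=-a-b=\mu-r$ is a positive integer. Choose $c\in\Psi$ with $\dot c=-\dot a$ and $0\leq c\leq1$ on $A$. Since $[X_{a'},e_c]=0$, Lemma \ref{br}(4) gives
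\[\langle Y,[[X,e_c],e_{n-c}]\rangle=\langle Y_b,[[X_a,e_c],e_{n-c}]\rangle\neq0,\]
against (\ref{v2}). In every other case the sums of a weight of $X$ and a weight of $Y$ are pairwise distinct, so (\ref{v1}) and (\ref{v2}) hold for each pair of components.

We thus obtain nonzero vectors $X_a\in\La_a$ for $a\in\mathcal I$, and $Y_b\in\La_b$ for $b\in\mathcal J$, all pairs of which satisfy (\ref{v1}) and (\ref{v2}). For these, (\ref{v2}) also holds when $W'$ has weight $0$: the double bracket is then a multiple of $[X_a,W]$, and (\ref{v1}) applies.

Let $u$ be the vector attached to $\mathcal I$. By (\ref{local}), $m(x+\epsilon u)\geq r+\epsilon(u,u)$, so $u=0$. By (\ref{v1}) and Lemma \ref{br}(3), $(a,b)\geq0$ for all $a\in\mathcal I$, $b\in\mathcal J$, and hence $(a,v)\geq0$. So $m(x+\epsilon v)\geq r$, while $\mu(x+\epsilon v)\leq\mu-\epsilon(v,v)$. By the choice of $x$, $v=0$. Therefore each of $\mathcal I$, $\mathcal J$ contains either a constant or a set of affine roots whose gradients satisfy a positive relation. The corresponding $\ad X_a$ and $\ad Y_b$ form the required cycles.

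{\em The case $r=0$.} Now $m=0$ on $\overline A$, so (\ref{local}) gives $v=0$ at once. As above, some weight components $Y_b$ of elements of $\mathfrak y$ define a cycle $\mathcal Y$.

Let $\mathsf N$ be the closed subgroup of those $g\in\mathsf P^{ad}(k)$ with $(g-1)\Ls_{x,s}\subset\mathfrak h_s$ for all $s>0$. It contains the image of $N$. As $m=0$ on $A$, its image in the reductive quotient of $\mathsf P^{ad}$ is nontrivial. By Lemma \ref{stab}, $\mathsf N$ is normalized by the group $\mathsf P'$ generated by the $\mathsf U_c$, $c\in R$, so that image is normal. A nontrivial normal subgroup of a connected reductive group does not consist of unipotent elements. So $\mathsf N$ contains a semisimple element $t\neq1$. Since $\mathsf P^{ad}=\mathsf S^{ad}\mathsf P'$, we may assume $t\in\mathsf S^{ad}(k)$. Set $D=t-1$ and $\mathcal X=\{D\}$.

The element $t$ fixes $\mathfrak y$ pointwise, hence also the $Y_b$. So the cycles are compatible. Let $Y\in\mathfrak y$, and let $W,W'$ be as in the statement, with degrees adding up to $\mu$. If $W$ has positive degree $s$, the weight vector $DW$ lies in $\mathfrak h_s$, so $[DW,W']\in\mathfrak h_\mu$. Otherwise $W'$ has degree $\mu$, and
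\[\langle Y,[DW,W']\rangle=\langle Y,[W,(t^{-1}-1)W']\rangle=0\]
by (\ref{ideal}). Only one weight component of $Y$ contributes to this pairing, so (\ref{van}) holds for each of them. $\Box$

\medskip
Apply Proposition \ref{cyc} to these cycles. Set $W_0=e_c\in\Ls$ and $W_n=D_n'D_nW_{n-1}$, and let $c_n$ be the weight of $W_n$. Then $c_n(x)=c(x)+n(r-\mu)$ tends to $-\infty$. So for some $n$ we have $c_{n-1}>0$ and $c_n\leq0$ on $A$. Since $\iota W_n\neq0$, some $W'\in\Ls_{-c_n}$ pairs nontrivially with it. Writing $D_n'=\ad Y$, we get
\[0\neq\langle\iota W_n,W'\rangle=\langle Y,[D_nW_{n-1},W']\rangle,\]
which contradicts (\ref{van}). This proves (\ref{goal}).

It remains to show that $r>0$ when $N$ is a continuous image of a pro-nilpotent group. Let $y\in A$. For large $s$, the image of $N$ in $P^{ad}/\Ga_{y,s+}$ is nilpotent and contains $\iota\Ls_{y,s}(K)$. So the series $\mathfrak v_0=\iota\Ls_{y,s}$, $\mathfrak v_{i+1}=\sum_{n\in N}(n-1)\mathfrak v_i$ reaches $0$. By Lemma \ref{stab}, its terms are stable under all root subgroups of $\mathsf G_y^{ad}$. The elements of $\mathsf G^{ad}_y$ which act trivially on all the quotients $\mathfrak v_i/\mathfrak v_{i+1}$, for all large $s$, thus form a closed normal subgroup. It meets $\mathsf S^{ad}$ trivially, so it is trivial. Hence $N\subset\Ga_{y,0+}$ and $r>0$. $\Box$

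\medskip
We now deduce Corollary \ref{list}. Under its hypotheses $\iota$ is an isomorphism. By (F1) and completeness, $\rho$ maps $G_{x,s}$ bijectively onto $\Ga_{x,s}$ for all $x$ and all $s>0$. For $y\in A$ we have $P^+=G_{y,0+}$, and this group contains $G_{x,0+}$ for all $x\in\overline A$. So a nontrivial normal $H\subset P^+$ is noncentral and has $r>0$, and $\rho(H)\subset\Ga_{x,r}$ implies $H\subset G_{x,r}$. The converse is clear. $\Box$

\medskip
Theorem \ref{main} fails for $G=SL_n$ when $(n,q)$ is $(3,2)$, $(4,3)$ or $(3,4)$. Let $P$ be the standard Iwahori subgroup, $\mathfrak I$ the corresponding order, and $\Pi$ the usual monomial generator of its radical, with $\Pi^n=\varpi$. Let $H$ consist of the elements of $SL_n(F)$ congruent modulo $\varpi\Pi^3\mathfrak I$ to
\[1+\varpi(d_1\Pi+d_2\Pi^2),\]
where $d_1,d_2$ are diagonal matrices over $K$, $d_1$ commutes with $\Pi^2$, and $\operatorname{tr}d_2=0$. In the three cases, each diagonal element of $SL_n(K)$ conjugates $\Pi^2$ to a scalar multiple of itself, so it preserves these conditions. Conjugation by $1+d\Pi+\cdots$ adds $[d\Pi,d_1\Pi]\Pi^{-2}$ to $d_2$, and this has trace zero because $d_1\Pi$ commutes with $\Pi^2$. So $H$ is normal in $P$.

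Now $H$ contains an element with $d_1=1$, and the $n$ simple affine roots add up to $1$. So the second inclusion of the theorem forces $r\leq1+1/n$. On the other hand, $H$ contains none of the $n$ affine root subgroups corresponding to the entries of $d_2$, and their affine roots add up to $n+2$. So the first inclusion forces $r\geq1+2/n$.

\section{Proof of Theorem \ref{levi}}

Assume (C3). Let $N$, $Q$ be as in Section 6, and suppose $N\subset\Ga_{x,r}$ with $x\in\overline A$ and $r>0$. By Lemma \ref{sep}(1), the $k$-span $\mathfrak n$ of the image of $N$ in $\La_{x,r}$ is spanned by weight vectors. Let $\mathcal I$ be the set of $a\in\Psi_r$ with $e_a\in\mathfrak n$.

This set is $\Gamma$-stable, and it satisfies (\ref{up}). The first implication follows from Lemmas \ref{stab} and \ref{br}(1). For $p\neq2$, the second follows from Lemma \ref{br}(4). For $p=2$, $G$ splits over $L$, and the usual formula in $SL_2$ shows that a nontrivial element of $\mathsf U_c$ sends $e_a$ to a vector with a nonzero component of weight $a+2c$.

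Take $M$ and $w$ from Proposition \ref{thr}, and define $y,s,s'$ as in the theorem. Let $\mathfrak e$ be the span of the $e_a$ with $a\in\mathcal I$ and $\dot a|_{S_0}\neq0$. A weight $a$ with $a(x)=r$ has $a(y)=r+\epsilon(a,w)$, which equals $r$ if $\dot a|_{S_0}=0$. So by (F1), (F2) and the proposition,
\[Q_0=U_{M,y,s}\Gs_{y,s'}\]
is exactly the inverse image of $\mathfrak e(K)$ in $\Gs_{x,r}$.

Let $n\in N$ have image $X\in\La_{x,r}$, and let $t\in S(F)\cap P^{sc}$ have reduction $\bar t$. Over $L$, $n$ is a product of root elements and of an element of $T$, which commutes with $t$. Hence $n(t)t^{-1}\in Q$ lies in $\Gs_{x,r}$ and has image $(1-\bar t)X$. Every element of $\mathsf S(K)$ is such a $\bar t$. So the image of $Q\cap\Gs_{x,r}$ contains $\theta X$ for all $\theta$ in the augmentation ideal of $\mathbb Z[\mathsf S(K)]$. By Lemma \ref{sep}(2) it contains $\mathfrak e(K)$.

Next, use (F1) to write $n=n_0u$, with $n_0\in Z^{ad}(F)$ and $u$ a product of elements of $\Gs_{x,r}$ lying in root subgroups relative to $S_0$. Here $Z^{ad}=\rho(Z)$. The image of $u$ is the sum of the components of $X$ on which $S_0$ acts nontrivially, so it lies in $\mathfrak e(K)$, and $u\in Q_0$. We have shown
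\begin{equation}\label{goal2}
Q_0\subset Q\,\Gs_{x,r+},\qquad N\subset Z^{ad}(F)\,\rho\pi(Q_0).
\end{equation}
For $N=\rho(H)$ this gives $\pi(Q_0)\subset H\subset Z(F)\pi(Q_0)$, which is the theorem. $\Box$

\medskip
Suppose now that $G$ is split and simply connected, and that (C3) fails. Let $A$ be the standard chamber, $\alpha$ the highest root, and $x\in A$ a point with $\alpha(x)=1/2$. Let $\phi$ be the identity of $K$ if $q\in\{2,3,5\}$, and $\xi\mapsto\xi^p$ if $q\in\{4,9\}$. For $q\in\{5,9\}$ the character $\alpha$ is divisible by $2$. So in all cases $\alpha(t)^{-1}=\phi(\alpha(t))$ for $t\in\mathsf S(K)$. Hence the inverse image $H$ in $G_{x,1/2}$ of
\[\{\xi e_\alpha+\phi(\xi)e_{1-\alpha}\mid\xi\in K\}\]
is an open normal pro-$p$ subgroup of $P$. Its intersections with $T(F)$ and with the root subgroups all lie in $G_{x,1/2+}$, so they do not generate it. Thus $H$ has neither the form given in Theorem \ref{levi} nor the form given in \cite{c}.

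\section{The general case}

Let $G$ be any connected reductive $F$-group. Write $\Ga=\prod_i\operatorname{Res}_{F_i/F}G_i$, where the $F_i/F$ are finite separable extensions, with arbitrary ramification, and the $G_i$ are absolutely simple and adjoint. Then $A=\prod A_i$, and $P^{sc}$, $P^{ad}$ are the products of the corresponding parahoric subgroups of $\Gs_i(F_i)$, $G_i(F_i)$. The filtrations and the conditions (C1)--(C3) are understood for $G_i$ over $F_i$.

Let $H$ be any normal subgroup of $P$, and let $N_i$ be its image in $G_i(F_i)$. All products below run over the indices with $N_i\neq1$.

\begin{theo}
Assume that each $G_i$ satisfies (C1) and (C2). There exist $x_i\in\overline{A_i}$ and $r_i\geq0$ such that
\[\pi\Big(\prod_i(\Gs_i)_{x_i,r_i+}\Big)\subset H\subset\rho^{-1}\Big(\prod_i(G_i)_{x_i,r_i}\Big).\]
If $H$ is pro-nilpotent, the $r_i$ can be taken positive. If they are positive and each $G_i$ satisfies (C3), there exist Levi subgroups $M_i$ of $G_i$, points $y_i\in A_i$ and real numbers $s_i<r_i<s_i'$, arbitrarily close to $x_i$ and $r_i$, such that
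\[H=(H\cap Z(F))\prod_iU_{M_i,y_i,s_i}\,\pi\big((\Gs_i)_{y_i,s_i'}\big).\]
\end{theo}

Let $Q_i\subset P_i^{sc}$ be the group attached to $N_i$ in Section 6. An element of $H$ acts on $\Gs_i(F_i)$ through its image in $N_i$, so $\pi(Q_i)\subset H$. Apply (\ref{goal}) and (\ref{goal2}) to each pair $(N_i,Q_i)$. $\Box$

\end{document}
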